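\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\lie}{\mathfrak{l}}
\newcommand{\rat}{\dashrightarrow}

\title{Algebraic models of the Euclidean plane\\ of negative real Kodaira dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the rational algebraic models of $\R^2$ of negative real Kodaira dimension up to birational diffeomorphism. Each of them is equivalent to a $\Q$-acyclic $\A^1$-fibered surface, and such a surface is equivalent to the affine plane if and only if it has at most one multiple fiber. The remaining classes have moduli of arbitrarily large dimension. This answers in the negative a question of Dubouloz and Mangolte and a question of Blanc and Dubouloz.
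\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A \emph{model} of the Euclidean plane is a smooth quasi-projective real surface $S$ whose real locus $S(\R)$ is diffeomorphic to $\R^2$. Models are compared by means of \emph{birational diffeomorphisms}, that is, real birational maps which are defined, together with their inverses, at all real points. A compact connected surface has at most one rational model up to such maps, by a theorem of Biswas and Huisman \cite{BH}. For $\R^2$ this fails, even among the models which are \emph{$\Q$-acyclic}, meaning that $\tilde H_*(S(\C);\Q)=0$. Writing $\kappa$ for the logarithmic Kodaira dimension, Blanc and Dubouloz proved the following.

\medskip
\noindent\textbf{Theorem.} \cite[Theorem 1]{BD} \emph{The $\Q$-acyclic models of $\R^2$ fall into infinitely many classes up to birational diffeomorphism. Models not equivalent to $\A^2_\R$ occur for each $\kappa\in\{0,1,2\}$, and for $\kappa\in\{1,2\}$ infinitely many classes contain a model with contractible complexification.}
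\medskip

Their examples form countable families. They are distinguished from $\A^2_\R$ by the \emph{real Kodaira dimension} $\kappa_\R\le\kappa$, an invariant which gives no information when $\kappa=-\infty$. In that case, Dubouloz and Mangolte \cite{DM17} showed that a $\Q$-acyclic model carries an $\A^1$-fibration $S\to\A^1_\R$ whose singular fibers are real affine lines of odd multiplicity. We call such surfaces \emph{fibered models}. They also proved that a fibered model with at most one multiple fiber is birationally diffeomorphic to $\A^2_\R$, and they asked what happens when there are more \cite[Question 12]{DM16} (see also \cite[\S1.3]{DM21}). Blanc and Dubouloz asked whether $\A^2_\R$ and the surface $Y(3,3,3)$ are, up to birational diffeomorphism, the only $\Q$-acyclic models with $\kappa_\R=-\infty$ and $\kappa_\R=0$ respectively \cite[Introduction]{BD}.

We show that the missing value $\kappa=-\infty$ provides uncountably many classes. For an odd integer $m\geq3$ and a non-constant polynomial $p\in\R[t]$ whose roots are all real and simple, put
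\[S_{p,m}=\{p(t)^2z=y^m-p(t)\}\subseteq\A^3_\R.\]

\begin{theorem}\label{thm:first}
There are uncountably many $\Q$-acyclic rational models of $\R^2$ with $\kappa=\kappa_\R=-\infty$, up to birational diffeomorphism. More precisely, every $S_{p,m}$ is such a model, and it is birationally diffeomorphic to $\A^2_\R$ if and only if $\deg p=1$. If $\deg p\geq2$, then $S_{p,m}$ and $S_{q,n}$ are birationally diffeomorphic if and only if $m=n$ and some affine automorphism of $\R$ maps the set of roots of $p$ onto that of $q$.
\end{theorem}

This is a consequence of a complete classification, which requires no assumption on the topology of $S(\C)$. Each multiple fiber of a fibered model determines a valuation of $\R[[u,y]]$. In \S\ref{sec:invariants} we define two explicit groups $G_0\subseteq G$ of automorphisms of this ring. Two fibered models are called \emph{$G$-equivalent} (resp.\ \emph{$G_0$-equivalent}) if, in suitable coordinates, their multiple fibers lie over the same points and the corresponding valuations lie in the same orbits.

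\begin{theorem}\label{thm:second}
\begin{enumerate}
\item[\rm(1)] Every rational model of $\R^2$ with $\kappa_\R=-\infty$ is birationally diffeomorphic to a fibered model.
\item[\rm(2)] A fibered model is birationally diffeomorphic to $\A^2_\R$ if and only if it has at most one multiple fiber.
\item[\rm(3)] Let $S$ and $S'$ be fibered models, where $S$ has $r\geq2$ multiple fibers. For $r=2$, they are birationally diffeomorphic if and only if they are $G$-equivalent. For $r\geq3$, they are birationally diffeomorphic if and only if they are $G_0$-equivalent.
\end{enumerate}
\end{theorem}

The sufficiency in (2) is the result of \cite{DM17} recalled above. Its necessity answers \cite[Question 12]{DM16}, and shows that the question of \cite{BD} has a negative answer. We do not settle the other half of that question, namely the uniqueness of $Y(3,3,3)$ for $\kappa_\R=0$.

The main step is a Noether--Fano argument. It shows that the fibration is preserved by every birational diffeomorphism when $r\geq3$. When $r=2$, the fibration can only be changed by the standard quintic transformations, whose role for $\R\p^2$ was found by Ronga and Vust \cite{RV} (see also \cite{BM}). The use of Riemann--Roch in the proof of (1) is inspired by the work of Miyanishi--Sugie \cite{MS} and Russell \cite{Ru} on affine-ruled surfaces. The maps used to prove (3) for $r=2$ are variants of the twisting maps of \cite{BH,HM}.

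Section~\ref{sec:prelim} fixes the notation and defines the invariants. Section~\ref{sec:reduction} proves Theorem~\ref{thm:second}(1). In Section~\ref{sec:maps} we factor the birational diffeomorphisms between fibered models. Section~\ref{sec:classification} completes the proof of Theorem~\ref{thm:second} and derives Theorem~\ref{thm:first}.

\section{Preliminaries}\label{sec:prelim}

Points and curves of a real surface are those of its complexification, and a bar denotes complex conjugation. Rational means rational over $\R$. We use the same letter for a curve and its strict transforms.

\subsection{Real pairs}

A \emph{real curve} is an irreducible curve with infinitely many real points. A \emph{real pair} $(V,B)$ consists of a smooth projective rational real surface $V$ and a simple normal crossing (SNC) divisor $B$ whose components are real curves and whose double points are real. It \emph{represents} $S$ if $V\setminus B$ is birationally diffeomorphic to $S$. Every smooth rational real surface $S$ is represented by a real pair: take an SNC completion, blow up the double points of the boundary, and keep only the real curves of its total transform. By \cite[\S2.1]{BD}, the Iitaka dimension
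\[\kappa_\R(S)=\kappa(V,K_V+B)\]
does not depend on the real pair representing $S$, and $\kappa_\R(S)\leq\kappa(S)$.

An \emph{imaginary pair} is a pair $e,\bar e$ of disjoint conjugate $(-1)$-curves. It has no real point, so it remains an imaginary pair after blowing up real points. We call $V$ \emph{split} if it is obtained from $\p^2_\R$ or from a Hirzebruch surface by blowing up real points only.

If $D\neq0$ is a reduced connected curve on a smooth projective rational surface, then $h^0(K+D)=p_a(D)$. This number vanishes if and only if $D$ is an SNC tree of smooth rational curves.

\subsection{Fibered models}

\begin{definition}
A \emph{fibered model} is a smooth real surface $S$ with a surjective morphism $\pi\colon S\to\A^1_\R=\operatorname{Spec}\R[t]$ whose generic fiber is an affine line, and whose singular fibers lie over real points $t_1,\dots,t_r$ and have the form $m_iE_i^\circ$, with $E_i^\circ\simeq\A^1_\R$ and $m_i\geq3$ odd. A birational diffeomorphism $\varphi\colon S\rat S'$ between fibered models is \emph{fibered} if $\pi'\circ\varphi=\gamma\circ\pi$ for some automorphism $\gamma$ of $\A^1_\R$.
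\end{definition}

We use the following results of Dubouloz and Mangolte.

\begin{proposition}[{\cite[Lemma 2.3, Proposition 2.4, Theorems 4.1 and 4.9]{DM17}}]\label{prop:DM}
\leavevmode
\begin{enumerate}
\item[\rm(a)] Let $(V,B)$ be a real pair such that $V$ is split and $B$ is a tree of rational curves. If $V\setminus B$ is a model of $\R^2$, the components of $B$ form a basis of $\operatorname{Pic}(V_\C)\otimes\mathbb{Z}/2$. They then form a basis of $\operatorname{Pic}(V_\C)\otimes\Q$, and $V\setminus B$ is $\Q$-acyclic.
\item[\rm(b)] The $\Q$-acyclic models with $\kappa=-\infty$ are exactly the surfaces underlying fibered models.
\item[\rm(c)] A fibered model with $r\leq1$ is birationally diffeomorphic to $\A^2_\R$.
\end{enumerate}
\end{proposition}

A fibered model has a completion $(V,B)$ on which $\pi$ extends to a $\p^1$-fibration over $\p^1_\R$ \cite[\S4.1.1]{DM17}. Here $B$ is a tree consisting of a section $H$, the fiber over $\infty$, and all components of the fibers over the $t_i$ other than the closures $E_i$ of the $E_i^\circ$. The curve $E_i$ meets $B$ in a single point, which is real. Hence any curves obtained by blowing up non-real points of these fibers lie in $B$ and miss $E_i$. We contract them, so that $(V,B)$ is a real pair.

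\subsection{The invariants}\label{sec:invariants}

Let $v_i$ be the valuation of $\R(S)$ given by $E_i$, so that $v_i(t-t_i)=m_i$. A function $y\in\R(S)$ is an \emph{adapted coordinate} if $(t,y)$ identifies the complement of the multiple fibers with
\[U=\{t\neq t_1,\dots,t_r\}\subseteq\A^2_\R,\]
and if $0<v_i(y)<m_i$ for all $i$. We then put $u_i=(t-t_i)/y$. The center of $v_i$ in the plane with coordinates $(u_i,y)$ is the origin $o_i$. We write $P_i=\{u_i=0\}$ and $Q_i=\{y=0\}$ for the two axes.

Adapted coordinates are constructed as follows. Take any real $\p^1$-bundle over $\p^1_\R$ which coincides with $V$ over $\A^1\setminus\{t_1,\dots,t_r\}$, and blow up the successive centers of $v_i$, which are real points. As long as the center is a smooth point of the fiber, the new curve has multiplicity one. Since $m_i>1$, we reach a center $o_i$ which is a double point of the fiber. The fiber is then a chain of curves of multiplicity one. Among the two components through $o_i$, let $P_i$ be the one closer to $H$ in the dual tree, and let $Q_i$ be the other. Contract the remaining components, and then $Q_i$, for every $i$. On the resulting bundle, $Q_i$ has become a point of $P_i\setminus H$. Any fiber coordinate $y$ over $\A^1_\R$ which has its pole along $H$ and vanishes at these $r$ points is adapted, and it gives back the same $o_i,P_i,Q_i$.

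Using the coordinates $(u_i,y)$, we regard $v_i$ as a valuation of $\R[[u,y]]$. Let $\m=(u,y)$ and $x=uy$. We consider the following groups of automorphisms of $\R[[u,y]]$.
\begin{itemize}
\item The group $G$ consists of the maps $(u,y)\mapsto(uf,yg)$ such that $f(0,0)>0$, $g(0,0)>0$, the series $g(0,y)$ is constant, and $1/f(u,0)$ is a polynomial of degree at most one. These are the automorphisms which preserve the two oriented axes and restrict to a linear map on $\{u=0\}$ and to a homography on $\{y=0\}$.
\item The subgroup $G_0\subseteq G$ consists of the maps which fix $x$ and send $y$ to $a(x)y+xb(x)$, where $a,b\in\R[[x]]$ and $a(0)>0$.
\end{itemize}

\begin{definition}
Two fibered models $S,S'$ are \emph{$G$-equivalent} (resp.\ \emph{$G_0$-equivalent}) if $r=r'$ and one can choose affine coordinates on the bases, adapted coordinates, and numberings of the multiple fibers in such a way that, for every $i$, we have $t_i=t_i'$ and the valuations $v_i,v_i'$ lie in the same orbit of $G$ (resp.\ $G_0$).
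\end{definition}

Both groups preserve $v_i(x)=m_i$, so equivalent models have the same multiplicities.

\begin{lemma}\label{lem:fibered}
Let $\varphi\colon S\rat S'$ be a fibered birational diffeomorphism. Choose the coordinates on the bases so that $t'\circ\varphi=t$, and let $y,y'$ be any adapted coordinates. Then $S$ and $S'$ have their multiple fibers over the same points. After possibly replacing $y'$ by $-y'$, the valuations $v_i$ and $v_i'$ lie in the same $G_0$-orbit for every $i$.
\end{lemma}

\begin{proof}
Since $\varphi$ is a local isomorphism at real points, it preserves the multiplicities of real fibers and carries $v_i$ to $v_i'$. It maps $H$ to $H'$, because these are the only horizontal boundary curves. So $y'\circ\varphi=ay+b$ with $a,b\in\R(t)$. At real points other than the $t_i$, the function $a$ is a unit and $b$ is regular. Now $m_i$ divides $v_i(b)$ if $b\ne0$, but it divides neither $v_i(ay)$ nor $v_i(ay+b)$. Hence $v_i(ay+b)=v_i(ay)<v_i(b)$. The inequalities $0<v_i(y),v_i(ay+b)<m_i$ then give $v_i(a)=0$ and $v_i(b)>0$. Thus $a$ has constant sign on $\R$ and $b$ vanishes at each $t_i$, which is the assertion.
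\end{proof}

An affine change of $t$, and the change $y\mapsto-y$, act on $(u,y)$ by diagonal linear maps, which normalize $G$ and $G_0$. Together with Lemma~\ref{lem:fibered} for $\varphi=\mathrm{id}$, this shows that both relations are equivalence relations. It also shows that they can be tested in any given coordinates, up to these two changes.

The curve $E_i$ is extracted from $o_i$ by finitely many blow-ups of real points, and $E_i^\circ$ is the complement in $E_i$ of the other components of the total transform of $P_i\cup Q_i$. Moreover $S(\R)$ is the union of $U(\R)$ and the $E_i^\circ(\R)$. This gives the following.

\begin{lemma}\label{lem:extension}
Let $S,S'$ be fibered models with $t_i=t_i'$ for all $i$, endowed with adapted coordinates.
\begin{enumerate}
\item[\rm(a)] For $N$ large, every element of $G$ with $f\equiv g\equiv1 \bmod\m^N$ fixes all the $v_i$.
\item[\rm(b)] Let $\psi$ be a birational diffeomorphism of $U$ which, for every $i$, is a local automorphism at $o_i$ preserving $P_i$ and $Q_i$ and carrying $v_i$ to $v_i'$. Then $\psi$ induces a birational diffeomorphism $S\rat S'$.
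\end{enumerate}
\end{lemma}

\section{Reduction to fibered models}\label{sec:reduction}

Theorem~\ref{thm:second}(1) follows from the next proposition and Proposition~\ref{prop:DM}(a),(b), since $\kappa(V\setminus B)=\kappa_\R(S)$.

\begin{proposition}\label{prop:split}
Let $S$ be a rational model of $\R^2$ with $\kappa_\R(S)=-\infty$. Among the real pairs representing $S$, let $(V,B)$ be one for which the Picard rank of $V_\C$ is minimal. Then $B$ is a tree of rational curves and $V$ is split.
\end{proposition}

\begin{proof}
Since $\R^2$ has exactly one end, $B(\R)$ is non-empty and connected. So $B$ is connected, and it is a tree of rational curves because $h^0(K_V+B)=0$. By minimality,
\begin{equation}\label{eq:minimal}
e\cdot B\geq2\quad\text{for every imaginary pair $e,\bar e$ on $V$.}
\end{equation}
Indeed, otherwise the contraction of $e$ and $\bar e$ would give a smaller real pair representing $S$. We will use the following consequence.

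\smallskip
$(*)$ \emph{Let $V\to V_0$ be a real birational morphism onto a smooth surface. If $B$ and the exceptional locus are contained in an SNC divisor without cycles, then only real points are blown up.}
\smallskip

\noindent Otherwise the last pair of non-real points blown up gives an imaginary pair on $V$ lying in this divisor. As $B$ is connected, we get $e\cdot B\leq1$, contrary to \eqref{eq:minimal}.

Run the $(K_V+B)$-minimal model program over $\R$ \cite[Theorem 1.1]{Ta}. It gives a birational morphism $f\colon V\to X$ onto a normal $\Q$-factorial projective surface such that, for $B_X=f_*B$, the divisor $K_V+B-f^*(K_X+B_X)$ is effective and exceptional. Since $\kappa(K_V+B)=-\infty$, log abundance \cite{Fu} shows that $K_X+B_X$ is not nef. So either $X$ has a fibration over a curve on whose fibers $K_X+B_X$ is negative, or $-(K_X+B_X)$ is ample.

\medskip
\emph{Case 1: there is a fibration.} We get a real fibration $V\to\p^1_\R$ whose general fiber $F$ is a rational curve with $B\cdot F\leq1$. The union of $B$ with finitely many fibers is an SNC divisor without cycles. By $(*)$, $V$ is obtained from a relatively minimal conic bundle $V_0$ by blowing up real points. Each singular fiber of $V_0$ consists of two conjugate curves meeting at a real point, and lies over an endpoint of the image of $V_0(\R)$ in $\p^1(\R)$. As $V_0(\R)$ is connected, there are zero or two such fibers. If there are none, $V_0$ is a Hirzebruch surface and we are done.

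Suppose that there are two. Then there is no real section, so $B$ lies in one fiber. Choose a section $s$ of $V_{0,\C}$ with $s^2<0$. The sections $s$ and $\bar s$ meet different components of both singular fibers, so $(s-\bar s)^2=-2$. This forces $s^2=-1$ and $s\cdot\bar s=0$. Thus $s,\bar s$ give an imaginary pair on $V$ with $s\cdot B\leq1$, contrary to \eqref{eq:minimal}.

\medskip
\emph{Case 2: $-(K_X+B_X)$ is ample.} Let $\rho\colon Y\to X$ be the minimal resolution, let $g\colon V\to Y$ be the induced morphism, and put $B_Y=g_*B$. Then
\[K_Y+B_Y=\rho^*(K_X+B_X)+Z\]
with $Z$ effective and $\rho$-exceptional, so $\kappa(K_Y+B_Y)=-\infty$. Hence $B_Y$ is zero or an SNC tree of rational curves. By $(*)$, $g$ blows up real points only.

We claim that $Y$ has no imaginary pair. Such a pair $e,\bar e$ would lift to $V$ with $e\cdot B=e\cdot B_Y$, so that $e\cdot B_Y\geq2$, and in particular $B_Y\neq0$. Since $\rho$ is minimal, $K_Y\cdot Z\geq0$, and therefore
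\[K_Y\cdot(K_Y+B_Y)\geq K_X\cdot(K_X+B_X)=(K_X+B_X)^2-B_X\cdot(K_X+B_X)>0.\]
We have $p_a(B_Y)=0$ and $h^2(-K_Y-B_Y)=h^0(2K_Y+B_Y)=0$. So Riemann--Roch gives
\[h^0(-K_Y-B_Y)\geq K_Y\cdot(K_Y+B_Y)>0.\]
On the other hand, $h^0(K_Y+B_Y+e)=e\cdot B_Y-1>0$. Choose $D_1\in|-K_Y-B_Y|$ and $D_2\in|K_Y+B_Y+e|$. Then $D_1+D_2\sim e$, so $D_1+D_2=e$. As $\kappa(K_Y+B_Y)=-\infty$, we have $D_1\neq0$, hence $e\sim-K_Y-B_Y$. Conjugating, we obtain $\bar e\sim e$. This is absurd, and the claim is proved.

It follows that $Y$ is obtained from a minimal rational real surface by blowing up real points. By Comessatti's theorem \cite{Co}, this minimal surface is $\p^2_\R$, a Hirzebruch surface, or the quadric $\Sigma\subseteq\p^3_\R$ whose real locus is a sphere. In the first two cases $V$ is split.

Consider the third case. Blowing up a real point of $\Sigma$ turns the two lines through it into an imaginary pair, so $Y=\Sigma$. The tree $B_Y$ is then zero or a smooth plane section. Since $\Sigma(\R)\setminus B_Y(\R)$ is not a plane, $g$ blows up some real point $p$. This point belongs to $g(B)$, for otherwise $V(\R)\setminus B(\R)$ would contain a M\"obius band. The two lines through $p$ give an imaginary pair on $V$, and each of them can meet $B$ only at its intersection point with the exceptional curve of $p$. This contradicts \eqref{eq:minimal}.
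\end{proof}

\section{Birational diffeomorphisms between fibered models}\label{sec:maps}

The \emph{degree} of a birational diffeomorphism $\varphi\colon S\rat S'$ between fibered models is the intersection number $d$ of general fibers of $\pi$ and $\pi'$ on a resolution of the induced map $V\rat V'$. If $d=0$, then $\pi'\circ\varphi=\gamma\circ\pi$ for some $\gamma\in\mathrm{PGL}_2(\R)$. Since $\gamma(\R)=\R$, this map is affine, and $\varphi$ is fibered.

\subsection{A Noether--Fano inequality}

In this subsection we assume $r\geq2$ and $d>0$. Let $W$ be the minimal resolution of $V\rat V'$. The morphisms $W\to V$ and $W\to V'$ are isomorphisms near $S(\R)$ and $S'(\R)$. So the real curves of $W$ lying over $B$ are the same as those lying over $B'$. Let $B_W$ be their union. It is connected, because $B$ is connected and its double points are real. It consists of $H$ and of curves contained in fibers of $\pi$, and it contains all real curves in the fibers over $t_1,\dots,t_r,\infty$ except the $E_i$.

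Let $C\subseteq W$ be a general fiber of $\pi'$. The only component of $B_W$ which is horizontal for $\pi'$ is $H'$. Hence
\begin{equation}\label{eq:C}
C^2=0,\qquad K_W\cdot C=-2,\qquad B_W\cdot C=1.
\end{equation}
For a morphism $W\to X$ onto a smooth surface, we write $C_X$ for the image of $C$, and $\nu_p$ for its multiplicity at a point $p$, possibly infinitely near.

\begin{lemma}\label{lem:NF}
We have $r=2$. Moreover, there is a real birational morphism $W\to X\simeq\F_1$, compatible with $\pi$, with the following properties.
\begin{enumerate}
\item[\rm(a)] The image of $H$ is the $(-1)$-curve of $X$, and the fibers of $X$ whose strict transforms lie in $B_W$ are exactly the fibers $L_1,L_2,L_3$ over $t_1,t_2,\infty$.
\item[\rm(b)] There are non-real points $p_j\in L_j\setminus H$, blown up in $W$, such that
\[\nu_{p_1}+\nu_{p_2}+\nu_{p_3}>d+h,\qquad\text{where }h=C_X\cdot H.\]
\end{enumerate}
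\end{lemma}

\begin{proof}
Among the real $\p^1$-bundles dominated by $W$ compatibly with $\pi$, choose $X$ such that $C_X^2$ is minimal. Then $\nu_p\leq d/2$ for all $p$. Indeed, suppose that $\nu_p>d/2$ at a point $p\in X$. Either $p$ is real, or $p$ and $\bar p$ lie in different fibers, since $C_X$ meets a fiber with total multiplicity $d$. As $p$ and $\bar p$ are base points of the pencil, $W$ dominates the elementary transform of $X$ at these points. Each of them changes $C_X^2$ by $(d-\nu_p)^2-\nu_p^2<0$, a contradiction.

The image of $B_W$ in $X$ is $B_X=H+L_1+\dots+L_k$, where the $L_j$ are distinct fibers. The fibers of $X$ over $t_1,\dots,t_r,\infty$ are among them, since they are real curves of multiplicity one and therefore differ from the $E_i$. So $k\geq r+1\geq3$. Put $n=-H^2$ on $X$ and $h=C_X\cdot H\geq0$. Then
\[C_X^2=nd^2+2dh,\qquad K_X\cdot C_X=-(n+2)d-2h.\]
Decompose $W_\C\to X_\C$ into blow-ups of points $p$, and let $\mathcal E_p$ be the total transform of the exceptional curve of $p$, so that $C\cdot\mathcal E_p=\nu_p$. We omit pull-backs from the notation.

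\smallskip
\emph{First inequality.} Let $b_p$ be the number of components of the image of $B_W$ passing through $p$. Let $\epsilon_p=1$ if the exceptional curve of $p$ lies in $B_W$, and $\epsilon_p=0$ otherwise. Then
\[K_W+B_W=K_X+B_X+\sum_pc_p\,\mathcal E_p,\qquad c_p=1-b_p+\epsilon_p.\]
On each intermediate surface, the union of $H$ with finitely many fibers is an SNC tree, so $b_p\leq2$. If $b_p=2$, the exceptional curve of $p$ separates two components of $B_W$ in this tree, so $\epsilon_p=1$ by the connectedness of $B_W$. Hence $c_p\geq0$ for all $p$. Intersecting with $C$ and using \eqref{eq:C}, we find
\begin{equation}\label{eq:first}
0\leq\sum_pc_p\nu_p=nd+h-(k-2)d-1.
\end{equation}

\emph{Second inequality.} Let $\mu_j\leq d/2$ be the maximum of $\nu_p$ over the points $p\in L_j$, with $\nu_p=0$ if $p$ is not a base point. Put $\Delta=\sum_j(1-2\mu_j/d)L_j$ on $X$, and let $\tilde\Delta$ be its strict transform on $W$. Then
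\[K_W+\tilde\Delta+\tfrac2dC=K_X+\Delta+\tfrac2dC_X+\sum_pa_p\,\mathcal E_p.\]
Here $a_p=2(\mu_j-\nu_p)/d$ if $p$ lies on the strict transform of $L_j$, and $a_p=1-2\nu_p/d$ if it lies on none of these curves. In both cases $a_p\geq0$. Since $\tilde\Delta\leq B_W$, the left-hand side has intersection number at most $-1$ with $C$. Therefore $(K_X+\Delta+\frac2dC_X)\cdot C_X<0$, that is,
\begin{equation}\label{eq:second}
2\sum_j\mu_j>(n+k-2)d+2h.
\end{equation}

\emph{Conclusion.} As $2\sum\mu_j\leq kd$, the two inequalities give
\[d\leq(k-2)d<nd+h\leq nd+2h<2d.\]
Hence $k=3$, $r=2$ and $h<d$. It follows that $0<nd<2d$, so $n=1$. This proves (a).

Now \eqref{eq:first} and \eqref{eq:second} read $\sum c_p\nu_p=h-1$ and $\mu_1+\mu_2+\mu_3>d+h$. Since each $\mu_j$ is at most $d/2$, we get $\mu_j>h$ for every $j$. On the other hand, every real base point $p\in L_j$ satisfies $\nu_p\leq h$. This is clear if $p\in H$. If $p\notin H$, its exceptional curve is real and has multiplicity one in the fiber, so it lies in $B_W$. Then $c_p=1$, and $\nu_p\leq h-1$. Thus $\mu_j$ is attained at a non-real point $p_j\in L_j$. This point is not on $H$, because $L_j\cap H$ is real. This proves (b).
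\end{proof}

\subsection{Quintic links}\label{sec:links}

Let $X=\F_1$, with $(-1)$-curve $H$ and real fibers $L_1,L_2,L_3$ over $t_1,t_2,\infty$. Contracting $H$ turns the $L_j$ into three concurrent lines of $\p^2_\R$. Choose non-real points $p_j\in L_j$ such that the six points $p_j,\bar p_j$ do not lie on a conic.

No three of these points are collinear. Indeed, a line through three of them would contain one point of each pair, and together with its conjugate it would contain all six. So their blow-up is a smooth cubic surface. On it, the six conics through five of the points are disjoint $(-1)$-curves, and they form three imaginary pairs. Contracting them gives a birational diffeomorphism $\p^2_\R\rat\p^2_\R$, a \emph{standard quintic transformation} \cite{RV,BM}. It is defined by the quintics which are singular at the six points, so it maps each $L_j$ to a curve of degree $5-4=1$. It is a local isomorphism at the common point of the $L_j$. Hence it lifts to a birational diffeomorphism
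\[\theta\colon X\rat X^*\simeq\F_1\]
which maps $H$ to the $(-1)$-curve $H^*$ and each $L_j$ to a fiber $L_j^*$. If $F$ denotes a fiber of $X$, then on the blow-up of $X$ at the six points the fibers of $X^*$ have class
\begin{equation}\label{eq:class}
5(H+F)-H-2\sum_{j=1}^3(\mathcal E_{p_j}+\mathcal E_{\bar p_j}).
\end{equation}

Now let $Y\to X$ be a sequence of blow-ups of real points over $L_1\cup L_2\cup L_3$, and suppose that $Y$ is a completion of a fibered model $T$. That is, $T$ is the complement of $H$ and of all components of these three fibers except two curves $E_1,E_2$, whose traces on $T$ are its multiple fibers. Since $\theta$ is a local isomorphism at all real points, we can perform the corresponding blow-ups on $X^*$ and remove the corresponding curves. We obtain a fibered model $T^*$ with the same multiplicities, and a birational diffeomorphism $\theta\colon T\rat T^*$. We call it a \emph{quintic link}.

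\begin{proposition}\label{prop:factorization}
Let $\varphi\colon S\rat S'$ be a birational diffeomorphism between fibered models. If $r\geq3$, then $\varphi$ is fibered. If $r=2$, then $\varphi$ is a composition of fibered birational diffeomorphisms and quintic links.
\end{proposition}

\begin{proof}
We argue by induction on the degree $d$, the case $d=0$ being known. If $d>0$, Lemma~\ref{lem:NF} gives $r=2$, a morphism $W\to X$, and points $p_1,p_2,p_3$.

Let $Y\to X$ consist of those blow-ups of $W\to X$ whose centers are real points over $L_1\cup L_2\cup L_3$. Let $T\subseteq Y$ be the complement of $H$ and of all components of these three fibers except $E_1$ and $E_2$. As on $W$, each $E_i$ meets the removed curves in a single point, so $T$ is a fibered model. The curves contracted by $W\to Y$ either have no real point, or are components of $B_W$ in other fibers. The latter are mapped to points of $H$, by Lemma~\ref{lem:NF}(a) and the connectedness of $B_W$. Hence the natural map $S\rat T$ is a fibered birational diffeomorphism.

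The image of $C$ in $\p^2$ has degree $C_X\cdot(H+F)=d+h$, and it moves in a pencil without fixed component. Since $2\sum\nu_{p_j}>2(d+h)$, B\'ezout's theorem shows that the six points $p_j,\bar p_j$ do not lie on a conic. They therefore define a quintic link $T\rat T^*$. By \eqref{eq:class}, the induced birational diffeomorphism $T^*\rat S'$ has degree
\[5(d+h)-h-4\sum_j\nu_{p_j}=d+4\Big(d+h-\sum_j\nu_{p_j}\Big)<d.\]
As $T^*$ has two multiple fibers, the induction hypothesis applies to it.
\end{proof}

\section{Classification and examples}\label{sec:classification}

\subsection{The effect of a quintic link}

\begin{lemma}\label{lem:link}
If $\theta\colon T\rat T^*$ is a quintic link, then $T$ and $T^*$ are $G$-equivalent.
\end{lemma}

\begin{proof}
We identify the function fields by means of $\theta$. Choose the coordinate $t^*$ on the base of $X^*$ so that $t^*=t$ on $H$. Then $t_i^*=t_i$ for $i=1,2$. Apply the construction of \S\ref{sec:invariants} to the bundles $X$ and $X^*$, obtaining adapted coordinates $y$ and $y^*$. The point $o_i$ is found by blowing up real points of $X$. So $\theta$ is a local isomorphism at $o_i$, and it maps $o_i,P_i,Q_i$ to $o_i^*,P_i^*,Q_i^*$. Thus $u_i^*=u_if_i$ and $y^*=yg_i$, where $f_i,g_i$ are units at $o_i$.

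On $P_i\simeq\p^1$, the functions $y$ and $y^*$ are coordinates with the same zero $o_i$. They also have the same pole, namely the point where $P_i$ meets $H$ or the component leading to $H$. So $g_i$ is constant on $P_i$. On $Q_i\simeq\p^1$, the functions $u_i$ and $u_i^*$ are coordinates with the same zero, so they differ by a homography.

It remains to check the signs. The function $f_ig_i=(t^*-t_i)/(t-t_i)$ is regular and nowhere zero along the circle $L_i(\R)\subseteq X$, and it equals $1$ at $L_i\cap H$. So it is positive at $o_i$. We have $dt\wedge dy=y\,du_i\wedge dy$, and similarly for the starred coordinates. Hence the ratio $(dt^*\wedge dy^*)/(dt\wedge dy)$ takes the value $f_ig_i^2$ at $o_i$. This ratio is continuous and nowhere zero on the strip of $U(\R)$ between $t=t_1$ and $t=t_2$, which contains points arbitrarily close to $o_1$ and to $o_2$. So $f_1(o_1),g_1(o_1),f_2(o_2),g_2(o_2)$ all have the same sign. After possibly replacing $y^*$ by $-y^*$, the map $\theta$ induces an element of $G$ at both points, and this element carries $v_i$ to $v_i^*$.
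\end{proof}

\subsection{Realizing formal automorphisms}

In this subsection $U=\{t\neq\pm1\}\subseteq\A^2_\R$, and $o_\pm$ is the origin of the plane with coordinates $u_\pm=(t\mp1)/y$ and $y$. Let $\Gamma$ be the group of birational diffeomorphisms of $U$ which are local automorphisms at $o_+$ and $o_-$ and induce elements of $G$ at both points. Let $G^{(N)}$ be the quotient of $G$ by the normal subgroup defined by $f\equiv g\equiv1\bmod\m^N$.

\begin{proposition}\label{prop:jets}
For every $N\geq1$, the homomorphism $\Gamma\to G^{(N)}\times G^{(N)}$ is surjective.
\end{proposition}

\begin{proof}
The Lie group $G^{(N)}$ is connected, because $(1/f,g)$ ranges over a convex set. Put $\alpha=u\,\partial_u$ and $\beta=y\,\partial_y$ in the coordinates $(u,y)$. A basis of the Lie algebra of $G^{(N)}$ consists of the fields $u^iy^j\alpha$ and $u^iy^j\beta$ with $i+j<N$, with the exception of $u^i\alpha$ for $i\geq2$ and of $y^j\beta$ for $j\geq1$. We grade it by the degree $i+j$.

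Let $\Lambda$ be the image of $\Gamma$, and let $\lie$ be the set of velocities at the identity of smooth paths contained in $\Lambda$. This is a vector space stable under conjugation by $\Lambda$, hence a Lie algebra. If it is the whole Lie algebra of $G^{(N)}\times G^{(N)}$, then $\Lambda$ contains a neighborhood of the identity by the inverse function theorem, and we are done. Let $\operatorname{gr}\lie$ be the span of the homogeneous parts of lowest degree of the elements of $\lie$. It is a Lie algebra of the same dimension as $\lie$. By the symmetry $t\mapsto-t$, it suffices to show that $\operatorname{gr}\lie$ contains every basis element \emph{placed at $o_+$}, that is, paired with zero at $o_-$.

\smallskip
\emph{Step 1: fibered maps.} Let $k\in\R(t)$ be bounded on $\R$. Such a function can have arbitrary finite jets at $\pm1$. For small $s\in\R$, the maps $y\mapsto(1+sk)y$ and $y\mapsto y+s(t^2-1)k$, with $t$ fixed, belong to $\Gamma$. Hence $\lie$ contains the fields $\eta=\beta-\alpha$ and $u\eta$ placed at $o_+$. In particular $\lie$ is the direct sum of its eigenspaces for the bracket with $\eta$ placed at $o_+$. For this operator, $u^iy^j\alpha$ and $u^iy^j\beta$ placed at $o_+$ have weight $j-i$, and all fields placed at $o_-$ have weight zero.

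\smallskip
\emph{Step 2: twisting maps.} On a plane with coordinates $(t,z)$, put
\[w=\frac{1-t^2}{1+z^2},\qquad c=\frac{s}{1+w^2}\qquad(|s|<1),\]
and define
\[\psi_s(t,z)=\left(\frac{(1-wc^2)t-2wcz}{1+wc^2},\ \frac{(1-wc^2)z+2ct}{1+wc^2}\right).\]
This map multiplies $t+z\sqrt{-w}$ by $(1+c\sqrt{-w})/(1-c\sqrt{-w})$. It therefore preserves the relation $t^2+wz^2=1-w$, hence the function $w$, and its inverse is $\psi_{-s}$. Since $|wc^2|<1$ on $\R^2$, it is a birational diffeomorphism of $\A^2_\R$. It acts on the lines $t=\pm1$ by $z\mapsto z\pm2s$. Let $\chi_s$ be $\psi_s$ followed by $(t,z)\mapsto(t,z-2st)$. Then $\chi_s$ fixes both lines pointwise, and its velocity at $s=0$ is
\begin{equation}\label{eq:velocity}
\xi=-\frac{2}{1+w^2}\,\big(wz\,\partial_t+w^2t\,\partial_z\big).
\end{equation}
We use it for two choices of $z$.

First let $z=y+\lambda(t+1)/2$ with $\lambda\in\R$. Then $\chi_s$ fixes the points $(t,y)=(\pm1,0)$ and lifts to their blow-ups. It is the identity on the axes $P_\pm$ and a homography on the exceptional curves $Q_\pm$. So $\chi_s\in\Gamma$ for small $s$. In the coordinates $(x,y)$, where $x=t\mp1$, we have $x\partial_x=\alpha$ and $x\partial_y=u\eta$. Put $q(z)=z/(1+z^2)$. Modulo multiples of $u\alpha$ and $u\beta$, formula \eqref{eq:velocity} gives
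\[\xi\equiv4q(y+\lambda)\,\alpha\ \text{ at }o_+,\qquad\xi\equiv-4q(y)\,\alpha\ \text{ at }o_-.\]
Choose $\lambda$ so that neither $q$ nor any of its derivatives vanishes at $\lambda$. Since $q(0)=0$, the part of degree zero of $\xi$ is a non-zero multiple of $\alpha$ placed at $o_+$. For $1\le j<N$, the component of weight $j$ of $\xi$ belongs to $\lie$ and is placed at $o_+$, and its lowest term is a non-zero multiple of $y^j\alpha$. So $\operatorname{gr}\lie$ contains $y^j\alpha$ placed at $o_+$ for all $j\geq0$.

Next let $z=y/(t-1)=1/u_+$. Again $\chi_s$ is a birational diffeomorphism of $U$, and for small $s$ it induces an element of $G$ at $o_-$, as before. At $o_+$ we have $w=-x(x+2)u^2/(1+u^2)$. The formulas show that $\chi_s$ multiplies $x$ and $u$, hence also $y=x/u$, by units congruent to $1$ modulo $u$, and that it is the identity on $Q_+$. So $\chi_s\in\Gamma$. In the coordinates $(t,z)$ we now have $x\partial_t=\beta$ and $\partial_z=u\eta$. Hence \eqref{eq:velocity} equals $4u\beta$ at $o_+$, up to terms of degree at least two. Taking its component of weight $-1$, we see that $\operatorname{gr}\lie$ contains $u\beta$ placed at $o_+$.

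\smallskip
\emph{Step 3: brackets.} We have shown that $\operatorname{gr}\lie$ contains $\beta$, $u\alpha$, $u\beta$ and all $y^j\alpha$, placed at $o_+$. We have
\[[u\alpha,u^iy^j\beta]=i\,u^{i+1}y^j\beta,\qquad[y^j\alpha,u\alpha]=uy^j\alpha,\qquad[y^j\alpha,u^i\beta]=u^iy^j(i\beta-j\alpha).\]
The first relation with $j=0$ gives all $u^i\beta$. For $j\geq1$, the second and the third give $uy^j\alpha$ and $uy^j\beta$. The first then gives all $u^iy^j\beta$ with $i\geq1$, and the third gives all $u^iy^j\alpha$ with $i,j\geq1$. This exhausts the basis.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:second}]
Assertion (1) was proved in Section~\ref{sec:reduction}.

Let $S\rat S'$ be a birational diffeomorphism between fibered models, with $r\geq2$. By Proposition~\ref{prop:factorization} and Lemmas~\ref{lem:fibered} and~\ref{lem:link}, the models are $G$-equivalent if $r=2$ and $G_0$-equivalent if $r\geq3$. This is the necessity in (3). In particular $r'=r$. As $\A^2_\R$ is a fibered model without multiple fibers, assertion (2) follows from this and from Proposition~\ref{prop:DM}(c).

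For the sufficiency in (3), choose coordinates in which $t_i=t_i'$ and in which an element $\gamma_i$ of the relevant group carries $v_i$ to $v_i'$. Take $N$ as in Lemma~\ref{lem:extension}(a). By Lemma~\ref{lem:extension}(b), it is enough to find a birational diffeomorphism of $U$ which induces at each $o_i$ an element of $G$ with the same image in $G^{(N)}$ as $\gamma_i$.

If $r=2$, we may assume that $\{t_1,t_2\}=\{\pm1\}$, and Proposition~\ref{prop:jets} provides such a map. If $r\geq3$, then $\gamma_i$ is given by $y\mapsto a_i(x)y+xb_i(x)$, where $x=t-t_i$ and $a_i(0)>0$. Choose polynomials $a_0,b\in\R[t]$ which agree at each $t_i$, up to order $N$, with $\sqrt{a_i}$ and $xb_i$ respectively. The polynomial $a=a_0^2+\prod_i(t-t_i)^{2N}$ is positive on $\R$, and $(t,y)\mapsto(t,ay+b)$ is the required map.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:first}]
The surface $S_{p,m}$ is smooth by the Jacobian criterion. The projection to the $t$-line is a trivial $\A^1$-bundle over $\{p\neq0\}$, and its fiber over a root of $p$ is $\operatorname{Spec}\R[y,z]/(y^m)$. So $S_{p,m}$ is a fibered model with $\deg p$ multiple fibers, all of multiplicity $m$. It is rational, and by Proposition~\ref{prop:DM}(b) it is a $\Q$-acyclic model with $\kappa=\kappa_\R=-\infty$.

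Theorem~\ref{thm:second}(2) shows that it is birationally diffeomorphic to $\A^2_\R$ exactly when $\deg p=1$. For $\deg p\geq2$, Theorem~\ref{thm:second}(3) shows that the conditions stated in Theorem~\ref{thm:first} are necessary. Conversely, suppose that $q(\gamma(t))=c\,p(t)$, with $\gamma$ affine and $c\in\R^*$. Then $(t,y,z)\mapsto(\gamma(t),c^{1/m}y,z/c)$ is an isomorphism $S_{p,m}\to S_{q,m}$.

Finally, the sets of $r\geq3$ real numbers depend on $r-2$ parameters modulo the affine group. So there are uncountably many classes.
\end{proof}

We end by observing that moduli already appear for two multiple fibers.

\begin{example}
Let $l\geq3$. Starting from $o_1$, extract the divisor $D$ of the monomial valuation with weights $l+1$ on $u$ and $l$ on $y$. It has multiplicity $2l+1$ in the fiber. Then blow up $l$ further real points in succession, the first on $D$ and each of the others on the last exceptional curve, always away from the other components of the fiber. Let $E_1$ be the last curve, and keep a second multiple fiber fixed. We get an $l$-dimensional family of valuations $v_1$, each of which defines a fibered model with $r=2$.

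If an element of $G$ satisfies $f(0,0)=g(0,0)=1$, then $f-1$ and $g-1$ vanish to order at least $l$ along $D$, so this element fixes the $l$ chosen points. Hence $G$ acts on the family through a group of dimension two. By Theorem~\ref{thm:second}(3), the classes of these surfaces up to birational diffeomorphism depend on at least $l-2$ parameters.
\end{example}

\end{document}
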